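# Patterns and factors of reduced words in all classical finite and affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenner proved that a permutation p is vexillary if and only if every permutation containing p has a reduced word with a shifted reduced word of p as a factor. We determine the patterns with the corresponding property in every classical finite and affine family of Coxeter groups. In types A, B, Ã and C̃ we also give an exact criterion for an arbitrary factor, and we show that avoiding a vexillary factor is equivalent to avoiding an explicit finite set of patterns.

## 1. Introduction

In a Coxeter group, write p ⊑ w, and call p a *factor* of w, if w = upv with ℓ(w) = ℓ(u) + ℓ(p) + ℓ(v). Equivalently, some reduced word of w contains a reduced word of p consecutively.

### Previous results

- Billey, Jockusch and Stanley [BJS] showed that a permutation has a factor sᵢsᵢ₊₁sᵢ exactly when it contains 321.
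- Tenner [T1, Theorem 3.8] proved the theorem quoted in the abstract.
- Tenner [T2, Theorem 3.9] later treated arbitrary p ∈ S_k. Her criterion concerns "isolated" factors in Sₙ. It asks for occurrences of p that do not extend to a *spread*, in which an extra point turns a 2143 into 21354. See also Section 7.
- Billey and Jones [BJ] studied factors in general Coxeter groups. In type A they compared avoiding a factor p with avoiding the patterns q ⊒ p, under additional hypotheses on those patterns.

Outside Sₙ, the results I know concern particular factors, chiefly the braid words that govern full commutativity. See Stembridge [S] for types B and D, Green [G] for affine permutations, and Lewis and Tenner [LT].

### Definitions

We first consider four families of permutation groups [BB, Chapter 8].

| Group | Set X permuted | Conditions | Patterns p |
|---|---|---|---|
| Sₙ | [1,n] | none | S_k |
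| Bₙ | [−n,n] | w(−i) = −w(i) | B_k |
| S̃ₙ | ℤ | w(i+N) = w(i)+N, N = n, Σᵢ₌₁ⁿ (w(i)−i) = 0 | S_k |
| C̃ₙ | ℤ | w(i+N) = w(i)+N, N = 2n+1, w(−i) = −w(i) | B_k |

The second and fourth families are *signed*, and the last two are *affine*. Throughout, n ≥ max(k,2). A pattern permutes K = [1,k] in the unsigned cases and K = [−k,k] in the signed cases.

A pattern is *vexillary* if it avoids 2143 as a permutation of K. By Anderson and Fulton [AF], in B_k this is the type B vexillary class of Billey and Lam [BL].

A *copy* p^M of p is obtained by adding M to each letter of a reduced word of p. In Sₙ we require 0 ≤ M ≤ n−k, in S̃ₙ letters are read modulo n, and in the signed cases M = 0. Thus p^M acts on M+K as p acts on K.

For i, j ∈ X write

- i ≺ j if i < j and w(i) < w(j);
- i ↘ j if i < j and w(i) > w(j).

We use the same symbols on K, with p in place of w. The words *chain*, *convex*, *above*, *below*, *minimal* and *maximal* refer to the partial order ≺.

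An injection ψ: K → X is *admissible* if it is odd in the signed cases and injective modulo N in the affine cases. We say that w *contains* p if there is an increasing admissible ψ such that wψ has the same relative order as p. For Sₙ and Bₙ this is the usual containment. In the affine cases it is containment on distinct residues, as in the root-system notion of [BP].

A *weak embedding* of p in w is an admissible ψ, not necessarily increasing, such that

- **(W1)** a ↘ b implies ψa ↘ ψb;
- **(W2)** ψa ≺ ψb implies a ≺ b.

Every occurrence of p is a weak embedding. A *hole* is an element x ∈ X∖ψ(K). For a hole x put

Up(x) = {b ∈ K : b ⪰ a for some a with x ≺ ψa},

Dn(x) = {b ∈ K : b ⪯ a for some a with ψa ≺ x}.

Call ψ *unsplit* if, for every hole x, at least one of Up(x) and Dn(x) is a chain. The empty set counts as a chain.

### New results

**Theorem 1.** In each of the four families, and for every pattern p, a copy of p is a factor of w if and only if p has an unsplit weak embedding in w.

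In Sₙ, let α(ψ) count the holes for which Up is not a chain, and let β(ψ) count those for which Dn is not a chain. Then p^M ⊑ w if and only if some unsplit weak embedding ψ satisfies

α(ψ) ≤ M ≤ n − k − β(ψ).

**Theorem 2.** Fix one of the four families and a pattern p. The following are equivalent.

- (a) p is vexillary.
- (b) For all n, every w containing p has a copy of p as a factor.
- (c) For all n and w, a copy of p is a factor of w if and only if w contains some pattern q on K with q ⊒ p.

In the two unsigned families these are also equivalent to:

- (d) For all n, every w containing p lies above a copy of p in Bruhat order.

For Sₙ, the equivalence (a) ⇔ (b) is Tenner's theorem. Part (c) with p = 321 gives the theorems of [BJS] and [G]. As another instance, a permutation or affine permutation has a factor sᵢ₊₁sᵢsᵢ₊₂sᵢ₊₁ exactly when it contains 3412, 3421, 4312 or 4321 (for n ≥ 4).

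The remaining classical families have forked diagrams. Take n ≥ max(k,4). Either let Ŵ = Bₙ and T = {s₀}, or let Ŵ = C̃ₙ and ∅ ≠ T ⊆ {s₀,sₙ}. Let W consist of the elements whose words use each letter of T an even number of times.

Then W has type Dₙ, B̃ₙ or D̃ₙ. Its Coxeter generators are those of Ŵ, with s₀ replaced by s₀′ = s₀s₁s₀ if s₀ ∈ T, and sₙ replaced by sₙsₙ₋₁sₙ if sₙ ∈ T. Conjugation by an element of T exchanges the two leaves of a fork. In W, a *copy* of p means a conjugate of p by an element of ⟨T⟩.

For p ∈ D_k with k ≥ 2, say that w *D-contains* p if it contains one of the signed patterns p, s₀p, ps₀, s₀ps₀. This is root-system containment on a coordinate subsystem D_k, up to its diagram flip.

**Theorem 3.** Factors here are taken in W.

1. Suppose s₀ ∉ T, so that W has type B̃ₙ, and let p ∈ B_k. For all n, every w ∈ W containing p has a copy of p as a factor if and only if p is vexillary.
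2. Suppose s₀ ∈ T, so that W has type Dₙ, B̃ₙ or D̃ₙ, and let p ∈ D_k. For all n, every w ∈ W that D-contains p has a copy of p as a factor if and only if p is vexillary and |p(1)| = 1.

In both parts the quantifier "for all n" belongs to the left side of the equivalence.

Two ideas below come from [T1]: exchanging the roles of a pattern entry and another entry, and the obstruction 21354. No result of [T1] or [T2] is used in the proofs.

## 2. Weak embeddings

The *symmetries* of X are generated by i ↦ −i in the signed cases and by i ↦ i+N in the affine cases.

For i, i+1 ∈ X, let σᵢ be the simple generator that reverses their order. It exchanges i and i+1, together with the images of this pair under the symmetries. The one exception is s₀ in the signed cases, which reverses the triple −1, 0, 1 and its translates.

We use two standard facts; see [BB, Chapters 1 and 8].

- **(F1)** ℓ(wσᵢ) < ℓ(w) if and only if w(i) > w(i+1).
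- **(F2)** A product is length-additive if and only if no pair of elements of X has its order reversed twice as the factors are applied in succession.

**Lemma 4.**

1. If w = u p^M v is length-additive, then ψ(a) = v⁻¹(M+a) is a weak embedding with convex image.
2. The pattern q of w on the image of a weak embedding of p satisfies p ⊑ q. Conversely, if w contains a pattern q on K with p ⊑ q, then p has a weak embedding in w.

*Proof.* Given (W1), condition (W2) is equivalent to saying that a ≺ b excludes ψb ≺ ψa.

Take any factorization w = u p^M v and put ψ(a) = v⁻¹(M+a). As v, p^M and u are applied, the pair ψa, ψb is successively ordered like

(ψa, ψb), (a, b), (pa, pb), (wψa, wψb).

If a ↘ b, there is only one reversal exactly when ψa ↘ ψb. If a ≺ b, there is at most one reversal exactly when ψb ⊀ ψa. So ψ is a weak embedding if and only if no pair in its image is reversed twice.

By (F2), this gives the first claim of part 1. If ψa ≺ x ≺ ψb, neither of these two pairs is ever reversed. Hence M+a < v(x) < M+b, and x lies in the image. This proves convexity.

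For part 2, apply the same equivalence inside S_k or B_k. Every admissible bijection of K equals v⁻¹ for some factorization q = upv. Therefore p ⊑ q if and only if there is a bijective weak embedding of p in q. Finally, weak embeddings in w are exactly the composites of such bijections with occurrences of patterns q. ∎

A weak embedding with convex image is unsplit, because Up(x) or Dn(x) is empty for each hole x. This proves necessity in the first assertion of Theorem 1.

## 3. Making the image convex

The next lemma does not assume admissibility.

**Lemma 5 (exchange).** Let an injection ψ with image P satisfy (W1) and (W2). Let x be a hole for which Up(x) is a chain, and let x ≺ y ∈ P. Then there is an injection ψ′ satisfying (W1) and (W2), with image (P∖{y}) ∪ {x}, such that for every hole z ≠ x of ψ:

- Up′(z) ⊆ Up(z);
- Dn′(z) = Dn(z), unless x ≺ z.

The dual statement holds when Dn(x) is a chain and y ≺ x.

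*Proof.* List A = {a : x ≺ ψa} as a₁ ≺ ⋯ ≺ a_r, with y = ψa_m. Define

ψ′a₁ = x, ψ′a_j = ψa_{j−1} for 2 ≤ j ≤ m,

and let ψ′ = ψ elsewhere. Then ψ′a ⪰ x exactly when a ∈ A. Moreover,

(∗) for each j there is an i ≤ j with ψ′a_j ⪯ ψa_i.

*Proof of (W2).* Suppose ψ′a ≺ ψ′b.

- If a ∈ A, then b ∈ A. The sequence ψ′a₁, …, ψ′a_r is a subsequence of x, ψa₁, …, ψa_r, in which no later term is below an earlier one. Hence a ≺ b.
- If a ∉ A and b = a_j, then (∗) gives ψa ≺ ψa_i with i ≤ j. Hence a ≺ a_i ⪯ b.
- If a, b ∉ A, nothing has changed.

*Proof of (W1).* An inversion of p has at most one member in the chain A. Let b ∉ A.

Suppose a_j ↘ b. Then x < ψa_j < ψb. Since x ⊀ ψb, we get w(ψb) < w(x) ≤ w(ψ′a_j). By (W2) for ψ′, the elements ψ′a_j and ψb are incomparable. Hence ψ′a_j ↘ ψb.

Suppose b ↘ a_j. Then w(x) < w(ψa_j) < w(ψb). Since x ⊀ ψb, we get ψb < x ≤ ψ′a_j. Incomparability now gives ψb ↘ ψ′a_j.

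*The other holes.* If z ≺ ψ′a_j, then (∗) shows that a_j ∈ Up(z). Thus Up′(z) ⊆ Up(z). If x ⊀ z, neither map sends an element of A below z, so Dn′(z) = Dn(z).

Reversing the order of both positions and values gives the dual statement. ∎

Now let ψ be unsplit and fix a real number θ. Call a hole x *upper* if Dn(x) is not a chain, or if both Up(x) and Dn(x) are chains and x > θ. Call the other holes *lower*. Then:

- **(C1)** Up(x) is a chain for upper x, and Dn(x) is a chain for lower x.
- **(C2)** No upper hole is below a lower hole.

Property (C2) holds because x ≺ z implies Dn(x) ⊆ Dn(z), Up(z) ⊆ Up(x) and x < z. In the signed cases with θ = 0, negation exchanges upper and lower holes, since Up(−x) = −Dn(x) and 0 is not a hole.

**Proposition 6.** If p has an unsplit weak embedding in w, then it has one with convex image.

*Proof.* Let ψ be an unsplit weak embedding with image P. Its hull

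H = {x : c ⪯ x ⪯ d for some c, d ∈ P}

is finite. Choose ψ with |H| minimal, and suppose H ≠ P. Classify the holes using θ = 0.

Call (x,y) an *exchange pair* if x ∈ H∖P and one of the following holds:

- x is upper, and y is a maximal element of P above x;
- x is lower, and y is a minimal element of P below x.

In the signed cases y ≠ 0. Indeed, if 0 were maximal or minimal in P, symmetry would make it both. But y is comparable to another element of P, since x ∈ H.

*Simultaneous exchanges.* Take a nonempty family of exchange pairs (xᵢ,yᵢ) with the xᵢ distinct and the yᵢ distinct. By Lemma 5 and (C2), each exchange preserves (C1) for the remaining original holes. We can therefore perform all the exchanges in succession.

The resulting map ψ′ satisfies (W1) and (W2), and its image lies in H. Each yᵢ is maximal or minimal in H. Hence one of Up′(yᵢ), Dn′(yᵢ) is empty, and yᵢ is outside the new hull. So ψ′ is unsplit and has a smaller hull. It remains to choose the family so that ψ′ is admissible.

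*Oddness.* In the signed cases we use a family closed under negation. Perform the upper exchanges first, and then their negatives in the same order. Let E be the set of points lying weakly above some upper xᵢ. By (C2), E and −E are disjoint.

The upper exchanges depend only on the restriction of ψ to ψ⁻¹(E). They change only this restriction and keep its values in E. The lower exchanges perform the mirror operations on −E. Therefore ψ′ is odd.

*Case 1: the group is finite, or there are no c, d ∈ P with c+N ≺ d.*

Take any exchange pair (x,y), together with (−x,−y) in the signed cases.

In the affine cases x is not congruent to an element of P. Indeed, if x = c+jN with c ∈ P and j ≥ 1, then c+N ⪯ x ≺ d for some d ∈ P. The case j ≤ −1 is dual. In C̃ₙ we also have x ≢ −x, since N is odd and x ≢ 0. So the new image has distinct residues.

*Case 2: c+N ≺ d for some c, d ∈ P.*

We may take c minimal and d maximal in P. Put x = c+N and z = d−N. These are distinct holes, with c ≺ x ≺ d and c ≺ z ≺ d. Choose the family as follows.

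- If x is lower, use (x,c).
- If x and z are both upper, use (z,d).
- If x is upper and z is lower, use both (x,d) and (z,c).

In the signed cases, add the negatives of the chosen pairs. Only the third option needs a check of distinctness. If d ≠ −c, then ±c, ±d are four elements with distinct residues, and so are ±x, ±z. If d = −c, then (z,c) = (−x,−d), so the family is already closed under negation.

In every option the set of residues of the image is unchanged.

In both cases ψ′ is admissible, contradicting the minimality of |H|. ∎

## 4. Proof of Theorem 1

A *height function* for P ⊆ X is a map h: X → ℤ such that

- x ≺ y implies h(x) ≤ h(y);
- h⁻¹(0) = P;
- h(−x) = −h(x) in the signed cases;
- h(x+N) = h(x)+2 in the affine cases.

**Lemma 7.** If the image P of an admissible map is convex, then P has a height function.

*Proof.* In the finite cases put h = 0 on P. Put h = 1 on holes above an element of P, and h = −1 on holes below an element of P. On the remaining holes put h(x) = sign(x). Convexity makes h well defined and order-preserving, and it is odd in the signed case.

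In the affine cases define

f(x) = max{j : c+jN ⪯ x for some c ∈ P},

g(x) = min{j : x ⪯ d+jN for some d ∈ P}.

Both are finite, since w(i)−i is bounded. Both are order-preserving, and both increase by 1 when x increases by N.

Suppose f(x) ≥ g(x), and abbreviate these numbers to f and g. For suitable c, d ∈ P,

c ⪯ c+(f−g)N ⪯ x−gN ⪯ d.

Convexity and distinctness of residues force f = g and x ∈ P+gN. Consequently f = g = j on P+jN, and f < g outside P+Nℤ.

Put h = 2j on P+jN. Elsewhere let h(x) be the median of

2f(x)+1, 2⌊x/N⌋+1, 2g(x)−1.

This is an odd integer strictly between 2f(x) and 2g(x). These bounds, together with monotonicity of the median, show that h is order-preserving. Clearly h⁻¹(0) = P and h(x+N) = h(x)+2.

In C̃ₙ we have f(−x) = −g(x), and 2⌊x/N⌋+1 is an odd function outside Nℤ. Hence h is an odd function. ∎

**Lemma 8.** If the image P of a weak embedding ψ has a height function h, then a copy p^M is a factor of w. In Sₙ one can take M = |{x : h(x) < 0}|.

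*Proof.* We use induction on ℓ(w).

Suppose h(i) > h(i+1) for some i. Then w(i) > w(i+1), so wσᵢ is shorter than w. By the symmetries of h, every pair a < b reversed by σᵢ satisfies h(a) > h(b). For the exceptional generator s₀ this reads h(−1) > h(0) > h(1).

Thus σᵢ does not change the order within P, and (wσᵢ, σᵢψ, hσᵢ) satisfies the hypotheses. Induction applies. In the same way, if hw⁻¹(i) > hw⁻¹(i+1), induction applies to (σᵢw, ψ, h).

We may therefore assume that h and hw⁻¹ are weakly increasing functions of an integer. The level sets of h are then finite intervals, and w maps them to intervals in the same order.

Sorting w within each level set gives an increasing bijection of X. It commutes with the symmetries, and in S̃ₙ it still has displacement sum zero. It is therefore the identity. Hence w preserves every level set.

In particular P = M+K for some M, with M = 0 in the signed cases, and w agrees on P with a copy q^M of its pattern q. The element q^M reverses only pairs inside P and its translates, and w(q^M)⁻¹ fixes those sets pointwise. By (F2), q^M ⊑ w. By Lemma 4, p ⊑ q, so p^M ⊑ w. ∎

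Proposition 6 and Lemmas 7 and 8 prove sufficiency in the first assertion of Theorem 1.

**The shifts in Sₙ.** Suppose w = u p^M v is length-additive, and take ψ from Lemma 4. The M holes with v(x) ≤ M have Dn(x) empty. The other n−k−M holes have Up(x) empty. Hence α(ψ) ≤ M and β(ψ) ≤ n−k−M.

Conversely, suppose these inequalities hold for an unsplit ψ. Choose θ so that exactly M holes are lower. Call a hole *misplaced* if it is upper and below an image point, or lower and above an image point.

If an upper hole x is misplaced, exchange it with a maximal image point y above it, and declare the new hole y upper. Properties (C1) and (C2) persist, and y is not misplaced. No other hole becomes misplaced: an upper hole below x was already below y, and no lower hole is above x. Treat misplaced lower holes dually.

After finitely many exchanges no hole is misplaced. The function equal to −1 on lower holes, 0 on the image and 1 on upper holes is then a height function. Lemma 8 gives p^M ⊑ w. ∎

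## 5. Proof of Theorem 2

By (W2), every element of Dn(x) is below every element of Up(x). An inversion in each of these sets would therefore form a 2143 in p. So when p is vexillary, every weak embedding is unsplit.

Theorem 1 and Lemma 4 now give (a) ⇒ (c). The implications (c) ⇒ (b) ⇒ (d) are immediate. For the converses we use the following obstruction. Here r⊕1 denotes r with a final fixed point appended, and 1⊕r denotes the copy of r shifted by 1.

**Lemma 9.** Let y ∈ S_{m+1}, and let r ∈ S_m be obtained by deleting position x. Suppose that x ≺ c, x ≺ d and c ↘ d in y. Then r⊕1 is not below y in Bruhat order. In particular it is not a factor of y.

*Proof.* Put R_y(i,j) = |{a ≤ i : y(a) ≤ j}|. If u ≤ y in Bruhat order, then R_u ≥ R_y everywhere [BB, Theorem 2.1.5].

Take i = c−1 and j = y(d)−1. Since x ≤ i and y(x) ≤ j,

R_{r⊕1}(i,j) = R_y(i+1,j+1) − 1.

The entry in position i+1 exceeds j+1, and the value j+1 occurs after position i+1. Hence R_y(i+1,j+1) = R_y(i,j), and so R_{r⊕1}(i,j) < R_y(i,j). ∎

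Suppose now that p has a 2143 in positions a < b < c < d. The point

ξ = (b+½, p(a)+½)

has an inversion of p to its southwest and another to its northeast.

**Unsigned families: (d) fails.** Add ξ to the graph of p and renumber, obtaining w ∈ S_{k+1}. By Lemma 9 and its dual, neither p⊕1 nor 1⊕p is below w in Bruhat order.

Regard w as an element of Sₙ or S̃ₙ with n ≥ 2k. Let λ and μ be the least and greatest letters in a reduced word of p. All letters of w lie in [λ,μ+1]. The only copies of p whose letters lie in that interval are the shifts by 0 and 1. Thus no copy of p is below w.

**Signed families: (b) fails.** Add both ξ and −ξ to the graph of p and renumber, obtaining w ∈ B_{k+1}. Each new point has an inversion of old points to its northeast. The same is true for w⁻¹ and p⁻¹.

For y ∈ B_m, let y⁺ ∈ S_m be the relative order of y(1), …, y(m). Exactly one new point has positive position, and deleting it from w⁺ gives p⁺. By Lemma 9,

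(†) p⁺⊕1 is not a factor of w⁺.

The same statement holds for p⁻¹ and w⁻¹.

Suppose w = upv is length-additive in B_{k+1}. The number of letters s₀ in a reduced word of y is

neg(y) = |{i > 0 : y(i) < 0}|.

Since neg(w) ≤ neg(p)+1, at least one of u and v has no letter s₀. Taking inverses if necessary, assume it is v.

Then v preserves [1,k+1]. Follow these k+1 indices through v, p and u, recording only their relative order. No pair is reversed twice, so we obtain a length-additive factorization

w⁺ = u′(p⁺⊕1)v′.

This contradicts (†).

Finally, B_{k+1} is a standard parabolic subgroup of Bₙ and of C̃ₙ for n ≥ k+1. The same w is therefore a counterexample in both families. ∎

## 6. Proof of Theorem 3

Each y ∈ Ŵ is uniquely y₀τ with y₀ ∈ W and τ ∈ ⟨T⟩. Put ℓ_W(y) = ℓ_W(y₀). This length is unchanged by multiplication by T on either side.

The reflecting hyperplanes of W are among those of Ŵ, and ℓ_W(y) counts the ones separating the base chamber of Ŵ from its image under y. A minimal gallery crosses no hyperplane twice. Hence every length-additive product in Ŵ is also additive for ℓ_W.

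For ε = ±1 and r ∈ B_m, let ε⊕r ∈ B_{m+1} have first entry ε, followed by the entries of r with their absolute values increased by 1.

**Lemma 10.** The signed permutation ε⊕r is vexillary if and only if r is.

*Proof.* One direction holds because r is a pattern of ε⊕r.

For the other, consider a 2143 in ε⊕r. If it uses at most one of the positions −1, 0, 1, it gives a 2143 in r. Otherwise the entries it uses there are consecutive in both position and value within the occurrence. They are therefore its "21" or its "43". The other inversion lies entirely northeast or entirely southwest of the origin. Together with its negative, it forms a 2143 in r. ∎

### Sufficiency

In part 1, w contains the vexillary pattern p. In part 2, the condition |p(1)| = 1 gives s₀p = ps₀. So w contains p or ps₀, and both are vexillary by Lemma 10.

In either part, Theorem 2 gives a factorization w = u(pρ)v that is length-additive in Ŵ, with ρ ∈ ⟨T⟩. Write u = u₀τ. Then

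w = u₀ · (τpτ⁻¹) · (τρv)

is a length-additive factorization in W, as required.

### Necessity

For part 1, take n ≥ k+2 and use the counterexample in B_{k+1} from Section 5. Conjugation by sₙ fixes p.

For part 2 it likewise suffices to find a counterexample in the standard parabolic subgroup D_{k+1}. Write t = s₀. The copies of p are then p and tpt. We use the standard type D versions of (F1) and (F2):

- s₀′ is a right descent of y exactly when y(1)+y(2) < 0.
- In a length-additive product, no pair i, j with i, j ≠ 0 and |i| ≠ |j| is reversed twice.

**Case A: |p(1)| ≠ 1.** Define

ν(y) = max{neg(y), neg(ty), neg(yt), neg(tyt)}.

Right multiplication of a signed permutation y by a type D generator can decrease neg only if the generator is s₀′ and y(1), y(2) < 0. In that case it also decreases the type D length. By taking inverses, the same conclusion holds for left multiplication.

Multiplication by t preserves type D length, and conjugation by t permutes the generators. It follows that ν is weakly increasing along the factor order of type D.

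Choose p₀ ∈ {p, tp, pt, tpt} with p₀(1) > 0 and p₀⁻¹(1) > 0, and put m = neg(p₀). Left and right multiplication by t change the signs of different entries, so

ν(p) = ν(tpt) = m+2.

Choose ε so that w = ε⊕p₀ lies in D_{k+1}. Then w D-contains p, but ν(w) = m+1. So neither copy of p is a factor of w.

**Case B: |p(1)| = 1 and p is not vexillary.** Here tpt = p, and p = (±1)⊕r with r not vexillary.

Let r′ be obtained from r by the signed insertion of Section 5. Choose ε so that w = ε⊕r′ lies in D_{k+1}. Then w D-contains p. Lemma 9 again gives (†), both for p, w and for their inverses.

Suppose w = upv is length-additive in D_{k+1}. Follow each nonzero index through the three steps v, p, u. The indices ±1 have absolute value 1 at the start and at the end. The indices ±e, where e = v⁻¹(1), have absolute value 1 before and after the middle step. Call an index z *ordinary* if z ∉ {±1, ±e}.

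*An ordinary index changes sign at most once.* If z changes sign in the middle step, it is reversed there with both e and −e. It cannot be reversed with either in another step, so its sign does not change in another step.

If z has the same sign at the start and at the end, then it is never reversed with 1 or with −1. It stays on one side of both, so its sign never changes. These two observations prove the claim.

*At most one ordinary pair ±z changes sign outside the middle step.* Put m = neg(r). Exactly m pairs other than ±e change sign in the middle step. At most m+1 pairs other than ±1 change sign from start to end.

If e = ±1, or if the pair ±1 keeps its sign in the middle step, the claim follows at once.

Otherwise m−1 ordinary pairs change sign in the middle step. The index 1 is then reversed with both e and −e, so e changes sign from start to end. Hence at most m ordinary pairs change sign from start to end, and the claim follows again.

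Taking inverses if necessary, we may now assume that v changes the sign of no ordinary index. Choose δ = ±1 with v(δ) > 0, and put

Z = {δ, 2, …, k+1}.

Then v(Z) = {δ′, 2, …, k+1} for some δ′ = ±1.

Since |w(1)| = |p(1)| = 1, the relative order of w on Z is w⁺, and the relative order of p on v(Z) is p⁺⊕1. The elements of Z have distinct absolute values, so no pair in Z is reversed twice. Thus p⁺⊕1 ⊑ w⁺, contradicting (†). ∎

## 7. Two examples

**Why weak embeddings are needed.** Take p = 3142 and w = 41352. The only occurrence of p is 4152, and it is not convex. It has α = β = 0, so Theorem 1 predicts both shifts. The reduced words of p are 213 and 231. Those of w are

23214, 2**324**1, 2**342**1, 3**231**4, 32341, 3**213**4.

Both shifts occur. Each marked factor is preceded by a letter from its own range of letters, so none is isolated in the sense of [T2, Definition 3.1]. Isolation in that sense therefore cannot be guaranteed, even for vexillary p, and our theorems concern unrestricted factors.

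**Why type D has an extra condition.** In D₄ take w = s₂s₁s₀′s₃s₂ = (−1, 4, −3, 2). It D-contains p = s₁s₂s₀′ = (−3, −2, 1). Every reduced word of w has s₂ only at its two ends, so no copy of p is a factor.

Under the isomorphism D₃ ≅ S₄, this p is the vexillary permutation 2341 or 4123. Thus Tenner's theorem does not extend verbatim to arbitrary root subsystems. Type A patterns inside the signed groups, and the exceptional types, are not classified here.
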